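\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\allowdisplaybreaks

\newcommand{\RR}{\mathbb{R}^n}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\BMO}{\mathrm{BMO}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[BMO functions as balayages]{BMO functions as balayages: arbitrary nonnegative potentials and general semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\LL=-\Delta+V$ on $\RR$, $n\ge1$, where $V$ is any nonnegative locally integrable function, and let $\PP_t(x,y)$ be the kernel of $e^{-t\sqrt{\LL}}$. We show that every integrable $f\in\BMO_{\LL}(\RR)$ can be written as
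$$
f(x)=\int_{\RR}\PP_{\tau(y)}(x,y)\,b(y)\,dy
$$
with $\tau>0$, $\|b\|_\infty\le C(n)\|f\|_{\BMO_{\LL}}$ and $\|b\|_1\le C(n)\|f\|_1$. Thus $f$ is exactly the balayage of a finite Carleson measure carried by one graph. Chen, Duong, Li, Song and Yan had written compactly supported $f$ as a balayage plus a bounded function when $V\in B_q$, $q\ge n$. Our formula holds for every strongly continuous semigroup with a Poisson-type upper bound on a nonatomic doubling metric measure space; no self-adjointness, functional calculus, kernel regularity or conservation property is needed. Under H\"older continuity in time we characterize the whole BMO space. As an application, the area function is controlled in $L^1$ by the radial maximal function for non-self-adjoint operators with rough kernels.
\end{abstract}

\maketitle

\section{Introduction}

Let $0\le V\in L^1_{\rm loc}(\RR)$, $n\ge1$, and let
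$$
\LL=-\Delta+V
$$
be defined on $L^2(\RR)$ by its quadratic form. The kernel $\PP_t(x,y)$ of $e^{-t\sqrt{\LL}}$ lies between $0$ and the classical Poisson kernel. As in \cite{DY1,DY2}, the space $\BMO_{\LL}(\RR)$ consists of those $f\in L^1((1+|x|)^{-n-1}dx)$ for which
$$
\|f\|_{\BMO_{\LL}}=\sup_{B}\frac1{|B|}\int_B\big|f-e^{-r_B\sqrt{\LL}}f\big|\,dx<\infty,
$$
where $r_B$ is the radius of the ball $B$. When $n\ge3$ and $V\not\equiv0$ is in the reverse H\"older class $B_q$, $q\ge n/2$, this is the space of \cite{DGMTZ}, with an equivalent norm; see \cite{DY2} and \cite[Section 3]{CDLSY}. The balayage of a measure $\mu$ on $\mathbb R^{n+1}_+$ is
$$
S_{\mu,\PP}(x)=\int_{\mathbb R^{n+1}_+}\PP_t(x,y)\,d\mu(y,t),
$$
and $\mu$ is a Carleson measure if $\|\mu\|_c=\sup_B|\mu|(B\times(0,r_B))/|B|$ is finite.

Chen, Duong, Li, Song and Yan \cite{CDLSY} proved that, for $n\ge 3$ and $V\in B_q$ with $q\ge n$, every compactly supported $f\in\BMO_{\LL}(\RR)$ has the form $g+S_{\mu,\PP}$, with $g$ bounded and $\mu$ a finite Carleson measure. They asked whether this persists for $q\ge n/2$, for all nonnegative $V\in L^1_{\rm loc}$, and for self-adjoint operators on metric measure spaces under suitable assumptions. This article answers these questions affirmatively, with a stronger conclusion.

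\begin{thm}\label{th1}
Let $n\ge1$ and $0\le V\in L^1_{\rm loc}(\RR)$.
\begin{itemize}
\item[(i)] Let $f\in\BMO_{\LL}(\RR)$ be integrable (for instance, compactly supported). There are Borel functions $\tau:\RR\to(0,\infty)$ and $b$ such that
\begin{equation}\label{e:main}
f(x)=\int_{\RR}\PP_{\tau(y)}(x,y)\,b(y)\,dy\qquad\text{a.e.},
\end{equation}
with $\|b\|_\infty\le C(n)\|f\|_{\BMO_{\LL}}$ and $\|b\|_1\le C(n)\|f\|_1$.
\item[(ii)] Suppose that $n\ge3$ and $0\not\equiv V\in B_q$, $q\ge n/2$. Then every $f\in\BMO_{\LL}(\RR)$ has the form \eqref{e:main} with $\|b\|_\infty\le C(n)\|f\|_{\BMO_{\LL}}$. Conversely, for every Carleson measure $\mu$ the integral $S_{\mu,\PP}$ converges absolutely a.e., and $\|S_{\mu,\PP}\|_{\BMO_{\LL}}\le C(n)\|\mu\|_c$.
\end{itemize}
\end{thm}

The right side of \eqref{e:main} is the balayage of the image $\mu_{\tau,b}$ of $b(y)dy$ under $y\mapsto(y,\tau(y))$. This measure has Carleson norm at most $\|b\|_\infty$ and total variation $\|b\|_1$.

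We obtain Theorem~\ref{th1} from a result on general semigroups. Let $(X,d)$ be a metric space with a doubling Borel measure, positive and finite on balls. We write $|E|$ for the measure of $E$ and $dx$ for integration. Fix $\kappa,\epsilon>0$. A ball of radius $t^{1/\kappa}$ is said to have \emph{scale} $t$, and we put
$$
k_t(x,y)=k^{\epsilon}_t(x,y)=\frac1{|B(x,t^{1/\kappa}+d(x,y))|}\Big(\frac{t^{1/\kappa}}{t^{1/\kappa}+d(x,y)}\Big)^{\epsilon}.
$$
Our assumptions are the following.
\begin{itemize}
\item[(A1)] $\{A_t\}_{t\ge0}$ is a strongly continuous semigroup on $L^2(X)$.
\item[(A2)] For $t>0$, $A_t$ has a kernel $a_t(x,y)$, jointly Borel in $(t,x,y)$, such that $|a_t(x,y)|\le Ck_t(x,y)$.
\end{itemize}
Only where explicitly stated do we also assume:
\begin{itemize}
\item[(A3)] For some $0<\gamma\le\epsilon$, $|a_{t+s}(x,y)-a_t(x,y)|\le C(s/t)^\gamma k^\gamma_t(x,y)$ when $0<s\le t$.
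\end{itemize}
Fix $x_0\in X$, and let $w=k_1(x_0,\cdot)$ and $\MM=L^1(w\,dx)$. The space $\BMO_A$ of Duong and Yan \cite{DY1} is the set of $f\in\MM$ with
$$
\|f\|_{\BMO_A}=\sup_{t>0}\ \sup_{B\text{ of scale }t}\ \frac1{|B|}\int_B|f-A_tf|\,dx<\infty .
$$
Carleson measures on $X\times(0,\infty)$ are defined by means of the boxes $\widehat B=B\times(0,t)$, where $B$ has scale $t$.

\begin{thm}\label{th2}
Suppose that points of $X$ have measure zero and that {\rm(A1)} and {\rm(A2)} hold.
\begin{itemize}
\item[(i)] For every $f\in\BMO_A\cap L^1$ there are Borel functions $\tau:X\to(0,\infty)$ and $b$ such that
$$
f(x)=\int_Xa_{\tau(y)}(x,y)\,b(y)\,dy\qquad\text{a.e.},
$$
with $\|b\|_1\le C\|f\|_1$ and $\|b\|_\infty\le C(\|f\|_{\BMO_A}+\|f\|_1/|X|)$. The last term is $0$ if $|X|=\infty$.
\item[(ii)] Assume {\rm(A3)} as well, and let $f\in\MM$. Then $f\in\BMO_A$ if and only if there is a Carleson measure $\mu$ such that, for every $s>0$,
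\begin{equation}\label{e:renorm}
f(x)-A_sf(x)=\int_{X\times(0,\infty)}\big(a_t(x,y)-a_{t+s}(x,y)\big)\,d\mu(y,t)\qquad\text{a.e.}
\end{equation}
Any such $\mu$ satisfies $\|f\|_{\BMO_A}\le C\|\mu\|_c$, and one can take $\mu=\mu_{\tau,b}$ with $\|b\|_\infty\le C\|f\|_{\BMO_A}$.
\end{itemize}
\end{thm}

Formula \eqref{e:renorm} expresses that $f$ is the balayage of $\mu$ modulo functions fixed by the semigroup. Some renormalization is unavoidable, since the classical balayage of an infinite Carleson measure may diverge everywhere.

Let us place these results in the literature. For the classical BMO space, the decomposition into a bounded function and a balayage is due to Carleson \cite{C}; other proofs are in \cite{GJ,W}. Uchiyama \cite{U} showed that one graph suffices, still with a bounded term, and treated certain regular kernels on spaces of homogeneous type. Wilson's method \cite{W}, based on Green's theorem, was carried over to Schr\"odinger operators in \cite{CDLSY} and to Bessel operators in \cite{ABCFR}. Guo \cite{Guo} recently treated the Dunkl setting, with a renormalized balayage, again for compactly supported $f$ and with a bounded term. The easy direction, from Carleson measures to $\BMO_A$, is essentially \cite[Proposition 2.4]{CDLSY}.

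Decompositions of this kind are dual in nature to maximal function characterizations of Hardy spaces. Those are known for Schr\"odinger operators \cite{HLMMY} and for nonnegative self-adjoint operators with Gaussian bounds \cite{SY1,SY2}. For abstract non-self-adjoint operators, the radial characterization was obtained in \cite{DLSY} on $\RR$, assuming a bounded holomorphic functional calculus, Gaussian bounds, H\"older continuity and Gaussian gradient bounds. We use none of these results. Instead, Theorem~\ref{th:hardy} below derives the difficult half of the radial characterization from our construction, with Poisson-type bounds and no regularity in the space variables.

As in \cite{C,U}, we represent $f$ up to an error of half its norm and then iterate. The first step, a decomposition into bumps with a packing condition, is modelled on \cite{GJ}. The removal of the bounded term is inspired by the iterated approximation of Hyt\"onen and Ros\'en \cite{HR}. The difficulty is that $A_tf$ need not be continuous and that no square function estimate is available. We measure the smoothness of a bump $F$ by $\|(I-A_s)F\|_\infty$. Smoothness in this sense is produced by averaging the semigroup in time, and it survives multiplication by Lipschitz cutoffs because of (A2) alone. The packing condition comes from stopping only on balls where $f$ is already close to its regularizations.

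Constants $C,c>0$ depend only on $\kappa$, $\epsilon$, the doubling constant and the constants in the hypotheses in force. Other dependence is shown by subscripts.

\section{Preliminaries}

We assume (A1) and (A2) throughout. Put $t_j=2^{-j}$ and $r_j=t_j^{1/\kappa}$ for $j\in\mathbb Z$. We write $M$ for the Hardy--Littlewood maximal operator, $\ip fg=\int fg\,dx$, and $A_t'$ for the transpose of $A_t$. The semigroup $\{A_t'\}$ also satisfies (A1) and (A2).

\subsection{Basic properties of the kernels and the time averages}

Let $K_t$ be the operator with kernel $k_t$, and set
$$
[h]_t=\sup_{x\in X}K_t|h|(x).
$$

\begin{lem}\label{le:k}
Let $r=t^{1/\kappa}$.
\begin{itemize}
\item[(a)] $k_t(x,y)\approx k_t(y,x)\approx k_{t'}(x',y')$ if $t'\approx t$ and $d(x,x')+d(y,y')\lesssim r$.
\item[(b)] $k_s(x,y)\le C(s/t)^{\epsilon/\kappa}k_t(x,y)$ if $s\le t$ and $d(x,y)\ge r$.
\item[(c)] $K_t|h|\le CMh$, and $K_t$ is bounded on $L^1$ and $L^\infty$ uniformly in $t$. Moreover, $[h]_t$ is comparable to the supremum of the averages of $|h|$ over balls of scale $t$.
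\item[(d)] If $s\lesssim t$, the kernels of $K_tK_s$ and $K_sK_t$ are at most $Ck_t$, and
$$
[h]_t\le C[h]_s,\qquad [A_sh]_t\le C[h]_t,\qquad \|A_th\|_\infty\le C[h]_t.
$$
\end{itemize}
\end{lem}

\begin{proof}
Parts (a) and (b) follow from doubling. Splitting into annuli gives
$$
\frac c{|B(x,r)|}\int_{B(x,r)}|h|\le K_t|h|(x)\le C\sum_{i\ge0}\frac{2^{-i\epsilon}}{|B(x,2^ir)|}\int_{B(x,2^ir)}|h|.
$$
A ball can be covered with bounded overlap by balls of any given smaller radius. This yields (c) and $[h]_t\le C[h]_s$. Finally, consider $\int k_t(x,z)k_s(z,y)dz$. If $d(z,y)\le(r+d(x,y))/2$, then $k_t(x,z)\le Ck_t(x,y)$; otherwise $k_s(z,y)\le Ck_t(x,y)$. In each case the remaining factor has bounded integral. The rest of (d) follows.
\end{proof}

By (d), $A_t$ is bounded on $\MM$, uniformly for bounded $t$. As $L^2$ embeds densely in $\MM$, $\{A_t\}$ is a strongly continuous semigroup on $\MM$. Note that $L^1+L^\infty\subset\MM$. We shall work with the norm
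$$
\|f\|_*=[f]_1+\sup_{t>0}\,[f-A_tf]_t\approx[f]_1+\|f\|_{\BMO_A}.
$$
The terms with $t\ge1$ are at most $C[f]_1$, and $\|f\|_*\le C\|f\|_\infty$. Define
$$
R_t=\frac1t\int_t^{2t}A_\sigma\,d\sigma .
$$
Then $|R_th|\le CK_t|h|$, $R_th\to h$ in $\MM$ as $t\to0$, and
\begin{equation}\label{e:R}
(I-A_s)R_t=\frac1t\int_t^{t+s}A_\sigma(I-A_t)\,d\sigma .
\end{equation}
Set $\alpha=\min\{1,1/\kappa,\epsilon/(2\kappa)\}$.

\begin{lem}\label{le:smooth}
Let $0<s\le t$. Then
\begin{equation}\label{e:Rs}
\|(I-A_s)R_th\|_\infty\le C(s/t)\,[h-A_th]_t .
\end{equation}
If $\chi:X\to[0,1]$ has Lipschitz constant at most $t^{-1/\kappa}$, then
\begin{equation}\label{e:cut}
\|(I-A_s)(\chi h)\|_\infty\le\|(I-A_s)h\|_\infty+C(s/t)^\alpha\|h\|_\infty .
\end{equation}
\end{lem}

\begin{proof}
The first estimate follows from \eqref{e:R}. For the second, we use $\alpha\kappa\le\min\{1,\epsilon/2\}$ to get
$$
|A_s(\chi h)(x)-\chi(x)A_sh(x)|\le C\|h\|_\infty\int k_s(x,y)\frac{d(x,y)^{\alpha\kappa}}{t^\alpha}\,dy\le C(s/t)^\alpha\|h\|_\infty .\qedhere
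$$
\end{proof}

For $j\ge0$ let
$$
\omega_jf(x)=\sup_{i\ge j}K_{t_j}|f-R_{t_i}f|(x).
$$
By Lemma~\ref{le:k}, $\omega_jf(x)\approx\omega_jf(x')$ when $d(x,x')\lesssim r_j$, and there is a constant $C_*$ such that
\begin{equation}\label{e:omega}
\omega_jf\le CK_{t_j}|f|,\qquad \omega_jf\le C_*\|f\|_* .
\end{equation}

\begin{lem}\label{le:leb}
If $f\in L^\infty$, then $\omega_jf\to0$ a.e.\ as $j\to\infty$.
\end{lem}

\begin{proof}
By \eqref{e:Rs}, $\omega_j(R_\sigma f)\to0$ uniformly for each $\sigma>0$. Hence, on any open ball $D$,
$$
\limsup_j\omega_jf\le C\limsup_jK_{t_j}|f-R_\sigma f|\le CM\big((f-R_\sigma f)\one_D\big).
$$
Now let $\sigma\to0$ and use the weak type $(1,1)$ of $M$.
\end{proof}

\subsection{Balayages of Carleson measures and of sequences}

\begin{prop}\label{pr:easy}
Assume {\rm(A3)}. If $\mu$ is a Carleson measure and $B$ has scale $s$, then
$$
\frac1{|B|}\int_B\int|a_t(x,y)-a_{t+s}(x,y)|\,d|\mu|(y,t)\,dx\le C\|\mu\|_c .
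$$
\end{prop}

\begin{proof}
Let $B=B(z,r)$, $\gamma'=\min\{\gamma,\kappa\gamma\}$ and $\varrho=r+t^{1/\kappa}+d(z,y)$. We have
\begin{equation}\label{e:diff}
\frac1{|B|}\int_B|a_t(x,y)-a_{t+s}(x,y)|\,dx\le\frac{C}{|B(z,\varrho)|}\Big(\frac r\varrho\Big)^{\gamma'}.
\end{equation}
For $t\ge s$ this follows from (A3). For $t<s$ the left side is at most $Ck_s(z,y)$, by Lemma~\ref{le:k}(d). The set of $(y,t)$ with $\varrho<2^ir$ lies in $\widehat{2^iB}$. Thus the integral of \eqref{e:diff} against $|\mu|$ is at most $C\|\mu\|_c\sum_{i\ge 0}2^{-i\gamma'}$.
\end{proof}

Our measures will live on the levels $t=t_j$. For a sequence of functions $H=(H_j)_{j\ge0}$ put
$$
S(H)=\sum_jA_{t_j}H_j,\qquad \|H\|_{\CC}=\sup_{i\ge0}\Big[\sum_{j\ge i}|H_j|\Big]_{t_i},\qquad\|H\|_1=\sum_j\|H_j\|_1 .
$$
With $H_{-1}=0$, Lemma~\ref{le:k} gives
\begin{equation}\label{e:seq}
\big\|(K_{t_j}|H_j|)_j\big\|_{\CC}+\big\|(H_{j-1})_j\big\|_{\CC}+\Big[\sum_j|A_{t_j}H_j|\Big]_1\le C\|H\|_{\CC}.
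\end{equation}
In particular, $S(H)$ converges absolutely in $\MM$ when $\|H\|_{\CC}<\infty$. This justifies the rearrangements of series made below. Note also that $\|H\|_{\CC}\le C\|\sum_j|H_j|\|_\infty$.

\section{Proofs of Theorems~\ref{th1} and~\ref{th2}}

We begin with a stopping time construction, which will be used in two situations.
\begin{itemize}
\item[] \emph{Case I}: $\|f\|_*\le1$. We put $U=X$, $\eta=C_*$ and $W=\|f\|_1$.
\item[] \emph{Case II}: $|f|\le\one_U$ with $U$ open. Here $\eta\in(0,1)$ is arbitrary and $W=|U|$.
\end{itemize}
Quantities such as $W$ or $\|f\|_1$ may be infinite, and the corresponding estimates are then void.

\begin{lem}\label{le:stop}
In both cases $f=g+\sum_{j\ge0}F_j$, where $|g|\le C\eta\one_U$ and
\begin{gather}
|F_j|\le C\one_{\Omega_j},\qquad\|(I-A_s)F_j\|_\infty\le C(s/t_j)^\alpha\quad(0<s\le t_j),\label{e:F}\\
\|(\one_{\Omega_j})_j\|_{\CC}\le C,\qquad\sum_j|\Omega_j|\le CW.\label{e:pack}
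\end{gather}
Each $\Omega_j$ is a union of balls of radius $4r_j$, and $C$ does not depend on $\eta$.
\end{lem}

\begin{proof}
Let $u_j=R_{t_j}f$ for $j\ge0$, and $u_{-1}=0$. The operators $R_t$ commute, so
\begin{equation}\label{e:uu}
u_i-u_j=R_{t_i}(f-u_j)-R_{t_j}(f-u_i)\qquad(i,j\ge0).
\end{equation}
In both cases $\|f\|_*\le C$. From \eqref{e:uu}, \eqref{e:omega}, \eqref{e:Rs} and $\|u_0\|_\infty\le C[f]_1$ we get
\begin{equation}\label{e:u}
\|u_j-u_{j-1}\|_\infty\le C,\qquad\|(I-A_s)u_j\|_\infty\le Cs/t_j\quad(s\le t_j).
\end{equation}

For each $j\ge0$ fix a maximal $r_j$-separated set. Call the balls of radius $r_j$ centered at its points the balls of level $j$; they cover $X$ with bounded overlap. Let $\Lambda$ be a large constant, to be fixed in Step~1, and let $\varphi_{-1}=0$. Given $\varphi_{j-1}$, put $v_j=u_j-\varphi_{j-1}$, and \emph{select} a ball $B=B(z,r_j)$ of level $j$ if
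\begin{equation}\label{e:select}
4B\subset U,\qquad\omega_jf(z)\le\eta,\qquad\|v_j\|_{L^\infty(B)}>\Lambda\eta .
\end{equation}
Let $\Omega_j$ be the union of the corresponding balls $4B$. Choose $\chi_j:X\to[0,1]$ with Lipschitz constant at most $1/r_j$, equal to $1$ on the corresponding balls $3B$ and to $0$ off $\Omega_j$. Define
$$
F_j=\chi_jv_j,\qquad\varphi_j=\varphi_{j-1}+F_j=(1-\chi_j)\varphi_{j-1}+\chi_ju_j .
$$
Then
\begin{equation}\label{e:rec}
u_j-\varphi_j=(1-\chi_j)v_j,\qquad v_{j+1}=(1-\chi_j)v_j+u_{j+1}-u_j .
\end{equation}

\emph{Step 1: packing.} Let $B=B(z,r_j)$ be selected and let $h=f-u_j$. Suppose that $B'$ is selected at a level $j'>j$ and that $y\in B\cap B'$. Since $B'\subset3B$, we have $\varphi_j=u_j$ on $B'$. So at each point of $B'$, $\varphi_{j'-1}$ is a convex combination of $u_j,\dots,u_{j'-1}$, and
$$
|v_{j'}|\le2\max_{j\le i\le j'}|u_i-u_j|\quad\text{on }B'.
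$$
For these $i$, \eqref{e:uu} and Lemma~\ref{le:k}(a)--(c) show that, a.e.\ on $B'$,
$$
|u_i-u_j|\le CK_{t_i}|h|(y)+C\omega_jf(z)\le CM(h\one_{2B})(y)+C\omega_jf(z).
$$
Therefore $\Lambda\eta\le CM(h\one_{2B})(y)+C\eta$. On the other hand,
$$
\int_{2B}|h|\le C|B|\,\omega_jf(z)\le C\eta|B|.
$$
By the weak type $(1,1)$ of $M$ we can fix $\Lambda$, independently of $\eta$, so that the selected balls of levels greater than $j$ cover at most half of $B$. Let $E_B$ be the uncovered part of $B$. Sets $E_B$ from different levels are disjoint, so $\sum_B\one_{E_B}\le C$. Consequently
\begin{equation}\label{e:sparse}
\sum_{B\text{ selected},\ B\subset E}|B|\le C|E|\qquad\text{for every Borel set }E.
\end{equation}
Let $D$ be a ball of radius $r_i$. If $B$ has level $j\ge i$ and $4B$ meets $D$, then $B\subset6D$. Hence $\sum_{j\ge i}|\Omega_j\cap D|\le C|D|$, which is the first part of \eqref{e:pack}. In Case II the second part is \eqref{e:sparse} with $E=U$. In Case I, on a selected ball $B$ of level $j$ we have $|v_j|\le2\max_{i\le j}|u_i|\le C\inf_BMf$. So all selected balls lie in $E=\{Mf>c\}$, and $|E|\le C\|f\|_1$.

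\emph{Step 2: size and smoothness.} In Case I the first two conditions in \eqref{e:select} always hold. Thus $|(1-\chi_j)v_j|\le\Lambda\eta$ a.e., and $\|v_j\|_\infty\le C$ by \eqref{e:u} and \eqref{e:rec}. In Case II the same bound follows from $|v_j|\le2\max_{i\le j}|u_i|$. For $s\le t_{j+1}$, we deduce from \eqref{e:rec}, \eqref{e:cut} and \eqref{e:u} that
$$
\|(I-A_s)v_{j+1}\|_\infty\le\|(I-A_s)v_j\|_\infty+C(s/t_j)^\alpha .
$$
Summing a geometric series gives $\|(I-A_s)v_j\|_\infty\le C(s/t_j)^\alpha$ for $s\le t_j$. Another use of \eqref{e:cut} proves \eqref{e:F}.

\emph{Step 3: the remainder.} The series $\sum F_j$ converges absolutely in $\MM$ by \eqref{e:F} and \eqref{e:pack}. So $g=f-\sum F_j$ is the limit in $\MM$ of $(1-\chi_j)v_j$, and it vanishes off $U$. For a.e.\ $x\in U$ and all large $j$, any ball of level $j$ containing $x$ satisfies the first two conditions in \eqref{e:select}; in Case II this is Lemma~\ref{le:leb}. Then either $\chi_j(x)=1$ or $|v_j(x)|\le\Lambda\eta$. Hence $|g|\le\Lambda\eta$ a.e.
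\end{proof}

We next replace the sum of the bumps by a balayage, at the cost of a small error.

\begin{lem}\label{le:approx}
Let $F_j$ be as in Lemma~\ref{le:stop} and let $\delta=2^{-N}$, where $N\ge1$ is an integer. Then $\sum_jF_j=S(H)+e$, where
$$
\|H\|_{\CC}\le C_\delta,\qquad\|H\|_1\le CW,\qquad\|e\|_*\le C\delta^{\alpha/2},\qquad\|e\|_1\le C\delta^\alpha W .
$$
\end{lem}

\begin{proof}
Let $H_0=\dots=H_N=0$ and
$$
H_{j+N+1}=\frac1{\delta t_j}\int_{\delta t_j/2}^{3\delta t_j/2}A_\sigma F_j\,d\sigma .
$$
Then $S(H)=\sum_jR_{\delta t_j}F_j$ and $|H_{j+N+1}|\le CK_{\delta t_j}\one_{\Omega_j}$. The bounds for $H$ follow from \eqref{e:pack} and \eqref{e:seq}.

The error is $e=\sum_jG_j$, where $G_j=(I-R_{\delta t_j})F_j$. By \eqref{e:F}, $\|G_j\|_\infty\le C\delta^\alpha$, and for $s\le t_j$,
\begin{equation}\label{e:G}
\|(I-A_s)G_j\|_\infty\le C\min\{\delta,s/t_j\}^\alpha\le C\delta^{\alpha/2}(s/t_j)^{\alpha/2}.
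\end{equation}
We claim that $|G_j|\le C\delta^\alpha K_{t_j}\one_{\Omega_j}$. Within distance $r_j$ of $\Omega_j$ this holds because $K_{t_j}\one_{\Omega_j}\ge c$ there. At all other points $F_j$ vanishes, and Lemma~\ref{le:k}(b) applies to $R_{\delta t_j}F_j$. The claim gives $\|G\|_{\CC}\le C\delta^\alpha$ and $\|G\|_1\le C\delta^\alpha W$, which take care of $[e]_1$ and $\|e\|_1$. Finally, for $0<s\le1$, Lemma~\ref{le:k}(d) and \eqref{e:G} yield
$$
[e-A_se]_s\le C\Big[\sum_{t_j\le s}|G_j|\Big]_s+C\sum_{t_j>s}\|(I-A_s)G_j\|_\infty\le C\delta^{\alpha/2}.\qedhere
$$
\end{proof}

\begin{lem}\label{le:iter}
If $\|f\|_*<\infty$, then $f=S(H)$ with $\|H\|_{\CC}\le C\|f\|_*$ and $\|H\|_1\le C\|f\|_1$.
\end{lem}

\begin{proof}
Let $\|f\|_*\le1$. Case I and Lemma~\ref{le:approx} give $f=g+S(H')+e'$, where $H'$ and $e'$ obey the bounds of that lemma with $W=\|f\|_1$. Also $\|g\|_\infty\le C$ and $\|g\|_1\le\|f\|_1+\sum\|F_j\|_1\le C\|f\|_1$.

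Consider the integers $k$ for which $D_k=\{2^{-k-1}<|g|\le2^{-k}\}$ has positive measure. Over these $k$ we have $\sum2^{-k}\le C$ and $\sum2^{-k}|D_k|\le C\|f\|_1$. By outer regularity there are open sets $U_k\supset D_k$ with $|U_k|\le2|D_k|$. Apply Case II and Lemma~\ref{le:approx} to $2^kg\one_{D_k}$ and $U_k$, and include the bounded remainder from Lemma~\ref{le:stop} in the error. We obtain $g\one_{D_k}=S(H^k)+e^k$, with
\begin{align*}
\|H^k\|_{\CC}&\le C_\delta2^{-k},&\|e^k\|_*&\le C(\eta+\delta^{\alpha/2})2^{-k},\\
\|H^k\|_1&\le C2^{-k}|D_k|,&\|e^k\|_1&\le C(\eta+\delta^{\alpha})2^{-k}|D_k| .
\end{align*}
Summing over $k$ and fixing $\eta$ and $\delta$ small, we arrive at $f=S(H)+e$ with
$$
\|H\|_{\CC}\le C,\qquad\|H\|_1\le C\|f\|_1,\qquad\|e\|_*\le\tfrac12,\qquad\|e\|_1\le\tfrac12\|f\|_1 .
$$
Apply the same statement to $2e$, and continue. Both norms of the remainders decay geometrically, and the lemma follows by summation.
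\end{proof}

The Carleson condition can now be improved to a pointwise bound.

\begin{prop}\label{pr:local}
Let $T=2^\ell$ with $\ell\in\mathbb Z$, and let $f\in\BMO_A$ satisfy $[f]_T<\infty$. Then $f=\sum_{j\ge-\ell}A_{t_j}b_j$, with absolute convergence in $\MM$, where
$$
\Big\|\sum_j|b_j|\Big\|_\infty\le C\big(\|f\|_{\BMO_A}+[f]_T\big),\qquad\sum_j\|b_j\|_1\le C\|f\|_1 .
$$
The constant does not depend on $T$.
\end{prop}

\begin{proof}
Replacing $d$ by $T^{-1/\kappa}d$ and $A_t$ by $A_{Tt}$ changes none of the structural constants, so we may take $T=1$. By Lemma~\ref{le:iter} and another iteration, it is enough to prove the following: if $\|H\|_{\CC}\le1$, then $S(H)=S(b)+S(\widetilde H)$, where
$$
\sum_j|b_j|\le C,\qquad\|b\|_1\le C\|H\|_1,\qquad\|\widetilde H\|_{\CC}\le\tfrac12,\qquad\|\widetilde H\|_1\le\tfrac12\|H\|_1 .
$$
Put $H_j'=A_{t_j}H_{j-1}$ and $p_j=K_{t_j}|H_{j-1}|$. Since $2t_j=t_{j-1}$, we have $S(H')=S(H)$. Also $|H'_j|\le Cp_j$, $\|p\|_{\CC}\le C$ and $\|p\|_1\le C\|H\|_1$. For $\lambda>0$ let
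$$
D_j=\Big\{\sum_{i\ge j}p_i>\lambda\Big\},\qquad b_j=H_j'\one_{X\setminus D_j},\qquad\widetilde H_j=H'_j\one_{D_j}.
$$
By considering the first $j$ with $y\notin D_j$, we see that $\sum_j|b_j(y)|\le C\lambda$.

Chebyshev's inequality gives $|B\cap D_j|\le C|B|/\lambda$ for every ball $B$ of radius $r_j$. Let $q$ be either $p_j$ or $k_{t_i}(x,\cdot)p_j$ with $i\le j$. By Lemma~\ref{le:k}(a), $\sup_Bq\le C\inf_Bq$ on such balls. Summing over the balls of level $j$, we get $\int_{D_j}q\le C\lambda^{-1}\int_Xq$. Therefore $\|\widetilde H\|_{\CC}\le C/\lambda$ and $\|\widetilde H\|_1\le C\|H\|_1/\lambda$. It remains to fix $\lambda$ large.
\end{proof}

The next lemma merges all the levels into one graph, and is the only place where we need points to have measure zero. It adapts the familiar device of replacing a mixture by a rapidly oscillating choice (compare \cite{DWW}). The semigroup law lets us pass each error on to a lower level, so that none is left in the end.

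\begin{lem}\label{le:graph}
Suppose that points of $X$ have measure zero. Let $(b_j)_{j\in\mathbb Z}$ be such that $\beta=\sum_j|b_j|$ is bounded. There are Borel functions $\tau:X\to\{t_j:j\in\mathbb Z\}$ and $b$, with $\|b\|_\infty\le2\|\beta\|_\infty$ and $\|b\|_1\le2\|\beta\|_1$, such that
\begin{equation}\label{e:graph}
\int_Xb(y)\,(A'_{\tau(y)}\psi)(y)\,dy=\sum_j\ip{b_j}{A'_{t_j}\psi}
\end{equation}
for all $\psi\in L^1\cap L^\infty$ with $\beta\sup_j|A'_{t_j}\psi|\in L^1$.
\end{lem}

\begin{proof}
We need two facts about a bounded Borel set $Y$.

(a) \emph{If finitely many functions $\pi_j\ge0$ sum to $1$ on $Y$, there are Borel partitions $(P_j^m)_j$ of $Y$ such that $\one_{P_j^m}\to\pi_j$ weak* in $L^\infty(Y)$ as $m\to\infty$.} Indeed, split $Y$ into finitely many cells $E$ of diameter less than $1/m$. As the measure is nonatomic, each cell can be split into parts of measures $\int_E\pi_j$. Convergence is clear against Lipschitz functions, and these are dense in $L^1(Y)$.

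(b) \emph{If the $h_m$ vanish off $Y$ and tend to $0$ weak* in $L^\infty$, then $A_th_m\to0$ in $L^1\cap L^\infty$ for each $t>0$.} Indeed, $A_{t/2}h_m\to0$ pointwise. Both $A_{t/2}h_m$ and $A_th_m$ are dominated by a fixed multiple of $w$, which is integrable and tends to $0$ at infinity. So $A_{t/2}h_m\to0$ in $L^1$. Applying $A_{t/2}$ again, we find that $A_th_m\to0$ in $L^1$ and uniformly on bounded sets, hence also in $L^\infty$.

Assume $\beta\not\equiv0$ and let $\theta=\min\{\|\beta\|_1,\|\beta\|_\infty\}$. We regard a sequence of functions as a map $\nu:X\to\ell^1(\mathbb Z)$ and write $|\nu|=\sum_j|\nu_j|$. Let $\mathbf e_j$ be the unit vectors. Call $\nu$ \emph{pure} if at each point at most one coordinate is nonzero. Fix an enumeration $j_1,j_2,\dots$ of $\mathbb Z$ and a partition of $X$ into bounded Borel sets $Y_k$, $k\ge1$.

Starting from $\nu^0=e^0=0$, we construct bounded maps $\nu^i$ and $e^i$, each using finitely many coordinates, with $\nu^i$ pure. With $c^i=e^{i-1}+b_{j_i}\mathbf e_{j_i}$, they will satisfy
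\begin{gather}
S(\nu^i+e^i)=S(\nu^{i-1}+c^i),\qquad|\nu^i|\le|\nu^{i-1}|+|c^i|,\label{e:g1}\\
\|e^i\|_1+\|e^i\|_\infty\le2^{-i}\theta,\qquad\int_{Y_k}|\nu^i-\nu^{i-1}|\le5\int_{Y_k}|c^i|+2^{-i}.\label{e:g2}
\end{gather}
Let $\xi=\nu^{i-1}+c^i$, and let $J$ be larger than all indices used by $\xi$. Put $\pi_j=|\xi_j|/|\xi|$; where $\xi=0$, take any fixed probability vector on these indices. On $Y_k$ apply (a) and set
$$
\xi^m=|\xi|\sum_j\one_{P_j^m}\sgn(\xi_j)\,\mathbf e_j,
$$
where $\sgn z=z/|z|$ and $\sgn0=1$. Then $\xi^m$ is pure, $|\xi^m|=|\xi|$, and $\xi_j^m\to\xi_j$ weak*. Furthermore,
$$
|\xi^m-\xi|=2\sum_j\one_{P_j^m}(|\xi|-|\xi_j|)\longrightarrow2\sum_j\pi_j(|\xi|-|\xi_j|)\quad\text{weak*}.
$$
This limit is at most $4|c^i|$. To see this, fix a point and an index $j_*$ outside which $\nu^{i-1}$ vanishes at that point, so that $\sum_{j\ne j_*}|\xi_j|\le|c^i|$. In the last sum the term $j=j_*$ is at most $|c^i|$, and every other term is at most $|\xi_j|$.

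We define $\nu^i=\xi^m$ on $Y_k$, with $m=m(i,k)$ large. Then the second estimate in \eqref{e:g2} holds, and by (b) we can also arrange that
$$
h_k=\sum_{j<J}A_{t_j-t_J}\big((\xi_j-\nu^i_j)\one_{Y_k}\big)
$$
satisfies $\|h_k\|_1+\|h_k\|_\infty\le2^{-i-k}\theta$. Put $e^i=(\sum_kh_k)\mathbf e_J$. The semigroup law gives $S(e^i)=S(\xi-\nu^i)$, and the construction is complete.

Let $\beta'=\sum_i|e^i|$, so that $\|\beta'\|_1+\|\beta'\|_\infty\le\theta$. We have $|\nu^i|\le\sum_l|c^l|\le\beta+\beta'$. By \eqref{e:g2}, $\nu^i(y)$ converges in $\ell^1(\mathbb Z)$ for a.e.\ $y$. The limit is pure, so it equals $b(y)\mathbf e_{j(y)}$ with $|b|\le\beta+\beta'$. Set $\tau(y)=t_{j(y)}$. By \eqref{e:g1},
$$
\int_X\sum_j\nu^i_j\,A'_{t_j}\psi\,dy+\ip{S(e^i)}\psi=\sum_{l\le i}\ip{b_{j_l}}{A'_{t_{j_l}}\psi}.
$$
The function $(\beta+\beta')\sup_j|A'_{t_j}\psi|$ is integrable. Letting $i\to\infty$, we obtain \eqref{e:graph} by dominated convergence.
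\end{proof}

\begin{proof}[Proof of Theorem~\ref{th2}]
The ``if'' part of (ii), with its estimate, is Proposition~\ref{pr:easy}.

Let $\mathcal T$ be the set of functions $R'_\sigma\zeta$, where $\sigma>0$ and $\zeta$ is bounded with bounded support. Since $R_\sigma h\to h$ in $\MM$, the set $\mathcal T$ separates $\MM$. In part (i) we use the test functions $\psi\in\mathcal T$. In part (ii) we use $\psi=(I-A'_s)\psi_0$ with $\psi_0\in\mathcal T$ and $s>0$. In both cases \eqref{e:R} and Lemma~\ref{le:k} give
\begin{equation}\label{e:test}
|\psi|\le C_\psi w,\qquad|A'_t\psi-\psi|\le C_\psi\,t\,w\quad(0<t\le1).
\end{equation}
For $t\ge1$ we have
\begin{equation}\label{e:large}
\|A'_t\psi\|_\infty\le\frac{C_\psi}{|B(x_0,t^{1/\kappa})|}\ \text{ in (i)},\qquad\|A'_t\psi\|_1\le C_\psi t^{-\gamma}\ \text{ in (ii)}.
\end{equation}
In (ii) we also have $\sup_t|A_t'\psi|\in L^1$. Indeed, $|A'_t\psi|\le C_\psi w$ for $t\le s$, while for $t\ge s$ condition (A3) gives $|a_t-a_{t+s}|\le Ck_s^{\gamma'}$ with $\gamma'=\min\{\gamma,\kappa\gamma\}$.

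We claim that there is a sequence $(b_j)_{j\in\mathbb Z}$ such that $\sum_j|b_j|$ obeys the bounds stated for $b$ and
\begin{equation}\label{e:weak}
\ip f\psi=\sum_j\ip{b_j}{A'_{t_j}\psi}\qquad\text{for all test functions }\psi .
\end{equation}
Granting this, Lemma~\ref{le:graph} applies to every test function. By Fubini's theorem (justified in (ii) by Proposition~\ref{pr:easy}), the two sides of the desired identity then agree on $\mathcal T$, and the theorem follows.

In (i) with $|X|<\infty$, the doubling space $X$ is bounded. So $[f]_T\le\|f\|_1/|X|$ for large $T$, and the claim is Proposition~\ref{pr:local}. From now on we assume in (i) that $|X|=\infty$.

Let $T=2^\ell$ with $\ell\ge1$. By Lemma~\ref{le:k}(d), $[A_Th]_t\le C[h]_t$ for all $t>0$. Taking $h=f-A_tf$, we find that
$$
\|f-A_Tf\|_{\BMO_A}+[f-A_Tf]_T\le C\|f\|_{\BMO_A}.
$$
Thus Proposition~\ref{pr:local} represents $f-A_Tf$ by a sequence $(b_j^\ell)_j$, extended by zero for $j<-\ell$, with bounds uniform in $\ell$. With $g^\ell=\sum_{j\ge0}b_j^\ell$ we have
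\begin{equation}\label{e:T}
\ip{f-A_Tf}\psi=\sum_{j<0}\ip{b_j^\ell}{A'_{t_j}\psi}+\sum_{j\ge0}\ip{b_j^\ell}{A'_{t_j}\psi-\psi}+\ip{g^\ell}\psi .
\end{equation}
Both series converge uniformly in $\ell$, by \eqref{e:test} and \eqref{e:large}. Also $\ip{A_Tf}\psi\to0$ as $T\to\infty$. In (i) this follows from \eqref{e:large}. In (ii) we write
$$
(I-A_s)A_Tf=(A_T-A_{T+s})(f-R_Tf)+A_T(I-A_s)R_Tf .
$$
For $T\ge s$ this is bounded by $C((s/T)^\gamma+s/T)\|f\|_{\BMO_A}$, in view of (A3), Lemma~\ref{le:k}(c) with the exponent $\gamma$, and \eqref{e:Rs}.

Along a subsequence, $b_j^\ell\to b_j$ for every $j$ and $g^\ell\to g^\infty$, weak* in $L^\infty$. The $L^\infty$ and $L^1$ bounds pass to $\sum_j|b_j|$ and to $g^\infty$, hence to $g=g^\infty-\sum_{j\ge0}b_j$. In the limit, \eqref{e:T} becomes
$$
\ip f\psi=\sum_j\ip{b_j}{A'_{t_j}\psi}+\ip g\psi .
$$
As $\|g\|_*\le C\|g\|_\infty$, Proposition~\ref{pr:local} applies to $g$ with $T=1$. Adding the resulting sequence to $(b_j)$ proves \eqref{e:weak}.
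\end{proof}

\begin{proof}[Proof of Theorem~\ref{th1}]
The Feynman--Kac formula provides a Borel heat kernel $\mathcal H_s(x,y)$ of $\LL$ which satisfies the semigroup identity at all points, together with the bound $0\le\mathcal H_s(x,y)\le(4\pi s)^{-n/2}e^{-|x-y|^2/4s}$. By subordination,
\begin{equation}\label{e:sub}
\PP_t(x,y)=\frac t{2\sqrt\pi}\int_0^\infty e^{-t^2/4s}\,\mathcal H_s(x,y)\,\frac{ds}{s^{3/2}}.
\end{equation}
Hence $\PP_t(x,y)+|t\partial_t\PP_t(x,y)|\le C(n)\,t\,(t+|x-y|)^{-n-1}$. So $A_t=e^{-t\sqrt{\LL}}$ satisfies (A1)--(A3) with $\kappa=\epsilon=\gamma=1$ and constants depending only on $n$. Part (i) is now Theorem~\ref{th2}(i).

For (ii), let $\rho(x)=\sup\{r>0:r^{2-n}\int_{B(x,r)}V\le1\}$. We use two known estimates (see \cite{Shen,DGMTZ} and \cite[Section 2.1]{CDLSY}): for some $\vartheta<1$,
$$
\rho(x)\le C_V(1+|x|)^\vartheta,\qquad\mathcal H_s(x,y)\le C_Vs^{-n/2}e^{-c_V|x-y|^2/s}\Big(1+\frac{\sqrt s}{\rho(x)}\Big)^{-1}.
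$$
Inserting them in \eqref{e:sub}, we get
\begin{equation}\label{e:decay}
\PP_t(x,y)\le C_V(1+|x|)^\vartheta(t+|x-y|)^{-n-1}.
\end{equation}
Let $\mu$ be a Carleson measure. By \eqref{e:decay}, the region $t\ge1$ contributes at most $C_V\|\mu\|_c(1+|x|)^\vartheta$ to $S_{|\mu|,\PP}(x)$, and this function is in $\MM$. By Lemma~\ref{le:k}(d), the contribution of $t<1$ has norm in $\MM$ at most $C\int_{t<1}w(y)\,d|\mu|(y,t)\le C\|\mu\|_c$. Thus $S_{|\mu|,\PP}\in\MM$. By Fubini's theorem $S_{\mu,\PP}$ satisfies \eqref{e:renorm}, and the converse statement follows from Proposition~\ref{pr:easy}.

Given $f\in\BMO_{\LL}(\RR)$, take $\mu=\mu_{\tau,b}$ from Theorem~\ref{th2}(ii). Then $h=f-S_{\mu,\PP}$ is in $\MM$ and $A_sh=h$ for all $s>0$. By \eqref{e:decay} and dominated convergence, $A_sh\to0$ pointwise as $s\to\infty$. So $h=0$.
\end{proof}

We close with the application to Hardy spaces. Write $A_t=e^{-tL}$, and suppose that $a_t(x,y)$ is $C^1$ in $t$. Let $Q_t=-t\partial_tA_t=tLe^{-tL}$, and assume that
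\begin{equation}\label{e:Q}
|t\partial_ta_t(x,y)|\le Ck_t(x,y),\qquad\int_0^\infty\|Q_th\|_2^2\,\frac{dt}t\le C\|h\|_2^2 .
\end{equation}
This is so if (A2) holds for complex times in a sector and $L$ has a bounded holomorphic functional calculus on $L^2$, as in \cite{DY2}. For a function $F$ on $X\times(0,\infty)$ let
$$
\mathcal SF(x)=\Big(\iint_{d(x,y)<t^{1/\kappa}}|F(y,t)|^2\frac{dy\,dt}{t\,|B(y,t^{1/\kappa})|}\Big)^{1/2}.
$$
The Hardy norm $\|h\|_{H^1_L}$ is $\|\mathcal SF\|_1$ with $F(y,t)=Q_th(y)$.

\begin{thm}\label{th:hardy}
Suppose that $|X|=\infty$ and that {\rm(A1)}, {\rm(A2)} and \eqref{e:Q} hold. Then, for every $h\in\MM$,
$$
\|h\|_{H^1_L}\le C\,\Big\|\sup_{t>0}|e^{-tL}h|\Big\|_1 .
$$
\end{thm}

\begin{proof}
Let $h^+=\sup_t|A_th|$ be integrable. Then $|h|\le h^+$ a.e., so $h\in L^1$. Let $F(y,t)$ be the restriction of $Q_th(y)$ to $B(x_0,N)\times[1/N,N]$. For $\theta>0$ define the bounded function
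$$
G_t(y)=\frac{\overline{F(y,t)}}{|B(y,t^{1/\kappa})|}\int_{B(y,t^{1/\kappa})}\frac{dx}{\mathcal SF(x)+\theta},
$$
and put $f=\int_0^\infty Q'_tG_t\,dt/t$. Then $|f|\le C_Gw$. Fubini's theorem and the Cauchy--Schwarz inequality give
\begin{equation}\label{e:tent}
\ip fh=\int_X\frac{(\mathcal SF)^2}{\mathcal SF+\theta}\,dx,\qquad\iint_{\widehat B}|G_t(y)|^2\frac{dy\,dt}t\le|2B|\quad\text{for all balls }B.
\end{equation}

We first check that $\|f\|_{\BMO_{A'}}\le C$. Let $B$ have scale $s$. By \eqref{e:Q}, duality and \eqref{e:tent}, the part of $G$ on $2B\times(0,s)$ contributes at most $C|B|^{1/2}$ to $\|(I-A'_s)f\|_2$. For the remaining part we use the identities
$$
(I-A_s)Q_t=\int_0^s\frac{4t}{(t+\sigma)^2}Q_{(t+\sigma)/2}^2\,d\sigma=Q_t-\frac t{t+s}Q_{t+s}.
$$
For $t\ge s$ the first shows that the kernel of $(I-A_s')Q_t'$ is bounded by $C(s/t)k_t$. For $t<s$ the second, with Lemma~\ref{le:k}(b), shows that it is bounded by $C(t/s)^\alpha k_s$ on $B\times(X\setminus2B)$. By \eqref{e:tent}, $[\int_t^{2t}|G_\sigma|\,d\sigma/\sigma]_t\le C$ for all $t$. Summing over dyadic ranges of $t$, we see that the remaining part contributes at most $C$ on $B$, as required.

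Next, $[f]_T\le C_G/|B(x_0,T^{1/\kappa})|\le1$ for large $T$. Proposition~\ref{pr:local}, applied to $\{A'_t\}$, gives $f=\sum_{t_j\le T}A'_{t_j}b_j$ with $\sum_j|b_j|\le C$. For each $s>0$ we have $[\sum_jK_{t_j}|b_j|]_s<\infty$ by Lemma~\ref{le:k}(d), because only finitely many of these $t_j$ exceed $s$. As $h\in L^1$, Fubini's theorem applies and yields
$$
|\ip f{A_sh}|=\Big|\sum_j\ip{b_j}{A_{t_j+s}h}\Big|\le C\|h^+\|_1 .
$$
Letting $s\to0$, we get $|\ip fh|\le C\|h^+\|_1$. Finally let $\theta\to0$ and $N\to\infty$ in \eqref{e:tent}.
\end{proof}

\medskip
\noindent{\bf Remarks.}
(1) Both estimates in Theorem~\ref{th1}(i) are optimal up to constants. Any finite Carleson measure with $f=S_{\mu,\PP}$ has total variation at least $\|f\|_1$, and it has $\|\mu\|_c\ge c(n)\|f\|_{\BMO_{\LL}}$ by Proposition~\ref{pr:easy}.

(2) Condition (A3) plays no part in Theorem~\ref{th2}(i), but it cannot simply be dropped from (ii). Take $A_t=e^{it}e^{-t\sqrt{-\Delta}}$ on $\RR$, $s_k=2^{k+1}\pi$ and $\mu=\sum_{k=1}^N\one_{B(0,s_k)}dy\otimes\delta_{s_k}$. Then $\|\mu\|_c\le C$. The balayage $f$ of $\mu$ is nonnegative and at least $cN$ on $B(0,\pi)$. Since $f-A_\pi f\ge f$, we have $\|f\|_{\BMO_A}\ge cN$.

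\begin{thebibliography}{99}

\bibitem{ABCFR} V. Almeida, J.J. Betancor, A.J. Castro, J.C. Fari\~na and L. Rodr\'iguez-Mesa, BMO functions and balayage of Carleson measures in the Bessel setting, arXiv:1804.05668.

\bibitem{C} L. Carleson, Two remarks on $H^1$ and BMO, {\it Adv. Math.} {\bf 22} (1976), 269--277.

\bibitem{CDLSY} P. Chen, X.T. Duong, J. Li, L. Song and L.X. Yan, Carleson measures, BMO spaces and balayages associated to Schr\"odinger operators, arXiv:1704.07997.

\bibitem{DLSY} X.T. Duong, J. Li, L. Song and L.X. Yan, Frame decomposition and radial maximal semigroup characterization of Hardy spaces associated to operators, arXiv:1903.01705.

\bibitem{DY1} X.T. Duong and L.X. Yan, New function spaces of BMO type, the John--Nirenberg inequality, interpolation and applications, {\it Comm. Pure Appl. Math.} {\bf 58} (2005), 1375--1420.

\bibitem{DY2} X.T. Duong and L.X. Yan, Duality of Hardy and BMO spaces associated with operators with heat kernel bounds, {\it J. Amer. Math. Soc.} {\bf 18} (2005), 943--973.

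\bibitem{DWW} A. Dvoretzky, A. Wald and J. Wolfowitz, Relations among certain ranges of vector measures, {\it Pacific J. Math.} {\bf 1} (1951), 59--74.

\bibitem{DGMTZ} J. Dziuba\'nski, G. Garrig\'os, T. Mart\'inez, J.L. Torrea and J. Zienkiewicz, BMO spaces related to Schr\"odinger operators with potentials satisfying a reverse H\"older inequality, {\it Math. Z.} {\bf 249} (2005), 329--356.

\bibitem{GJ} J. Garnett and P. Jones, BMO from dyadic BMO, {\it Pacific J. Math.} {\bf 99} (1982), 351--371.

\bibitem{Guo} Q. Guo, Dunkl--BMO functions representable in terms of generalized balayage of Carleson measures and an application, arXiv:2610.05092.

\bibitem{HLMMY} S. Hofmann, G. Lu, D. Mitrea, M. Mitrea and L. Yan, Hardy spaces associated to non-negative self-adjoint operators satisfying Davies--Gaffney estimates, {\it Mem. Amer. Math. Soc.} {\bf 214} (2011), no. 1007.

\bibitem{HR} T. Hyt\"onen and A. Ros\'en, Bounded variation approximation of $L_p$ dyadic martingales and solutions to elliptic equations, {\it J. Eur. Math. Soc.} {\bf 20} (2018), 1819--1850.

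\bibitem{Shen} Z. Shen, $L^p$ estimates for Schr\"odinger operators with certain potentials, {\it Ann. Inst. Fourier (Grenoble)} {\bf 45} (1995), 513--546.

\bibitem{SY1} L. Song and L.X. Yan, A maximal function characterization for Hardy spaces associated to nonnegative self-adjoint operators satisfying Gaussian estimates, {\it Adv. Math.} {\bf 287} (2016), 463--484.

\bibitem{SY2} L. Song and L.X. Yan, Maximal function characterizations for Hardy spaces associated to nonnegative self-adjoint operators on spaces of homogeneous type, arXiv:1605.07701.

\bibitem{U} A. Uchiyama, A remark on Carleson's characterization of BMO, {\it Proc. Amer. Math. Soc.} {\bf 79} (1980), 35--41.

\bibitem{W} J.M. Wilson, Green's theorem and balayage, {\it Michigan Math. J.} {\bf 35} (1988), 21--27.

\end{thebibliography}
\end{document}
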